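# A strongly hyperbolic formulation of ghost-free massive gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that ghost-free (dRGT) massive gravity with flat reference metric has a locally well-posed initial value problem near Minkowski spacetime, with no diffusion or other short distance modification. This holds for every combination of the minimal, quadratic and cubic mass terms with positive graviton mass squared, in vacuum or with a canonical scalar field, and without any symmetry assumption. We write the theory as a first order system for 35 components of the vierbein, connection and curvature. We then construct a smooth symmetrizer on an open set of field values, for all wavevector directions, and prove that the constraints propagate. Without the cubic term, this open set places no restriction on the Weyl curvature.

## I. Introduction

A theory of gravity can be compared with General Relativity (GR) in dynamical situations only if its equations determine the future from initial data. For dRGT massive gravity [1], the constraints that remove the Boulware–Deser ghost are well understood [2–4]. Whether the resulting equations can be solved from general smooth data has been much less clear, even for weak fields.

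De Rham, Kożuszek, Tolley and Wiseman [5] gave a 3+1 formulation for the minimal and quadratic mass terms. They expected it to be ill-posed away from flat space, and obtained well-posed equations by adding diffusion terms. These change the theory, and the Hamiltonian and momentum constraints are then no longer preserved.

Kożuszek and Wiseman [6] later found a system for the minimal vacuum theory, without diffusion, that is strongly hyperbolic about Minkowski spacetime. On nearby backgrounds they established the required local condition at generic points and for generic wavevector directions, and conjectured that it holds on an open neighbourhood (see also the review [7]). With the quadratic term included, Ref. [8] showed that the helicity-2 modes follow the metric light cone, but did not settle the behaviour of the other three modes.

In this work we prove strong hyperbolicity on an open neighbourhood, in all directions and for all three mass terms, and deduce a non-linear existence and uniqueness theorem. Our evolution system differs from that of [6]. We therefore establish the well-posedness conjectured there for the theory, rather than for that particular system.

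The difficulty is that five modes share one speed in flat space and split on a general background, where they might become complex or form Jordan blocks. We show that their characteristic equations come from a symmetric bilinear form, which excludes both possibilities. We also arrange for every constraint-violating mode to travel well inside the light cone.

Several ingredients are borrowed. The covariant constraints, and their characteristic analysis with the curvature as an independent variable, are due to Deser, Sandora, Waldron and Zahariade [4], building on [3]. Evolving the curvature by the Bianchi identity follows Friedrich [9]. The relation between the symbols of the evolution and constraint systems was studied in [10]. Separating physical from unphysical speeds, and treating the former through a symmetric principal symbol, is the strategy of Kovács and Reall for Horndeski theories [11].

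Section II reviews the theory and its constraints. Section III gives the evolution equations and states the result, which is proved in Section IV. Section V adds matter and Section VI concludes. The appendices contain algebraic identities and the construction of initial data.

We use signature $(-+++)$, $\epsilon_{0123}=1$ and $8\pi G_N=1$. Lorentz indices $a,b,\dots$ are moved with $\eta_{ab}$, the indices $i,j,l,n$ are spatial, and wedge products are implicit.

## II. Review of dRGT gravity in first order form

In unitary gauge the reference vierbein is $f^a=dx^a$. The metric is $g=\eta_{ab}\,e^a\otimes e^b$, with $e^a=E^a{}_\mu dx^\mu$ and $\mathrm{vol}=e^0e^1e^2e^3$. As in [5] we take $E_{\mu\nu}$ symmetric, which is the vanishing of the two-form $\alpha=e_af^a$.

For vector-valued one-forms let $\langle p,q,r,w\rangle=\epsilon_{abcd}\,p^aq^br^cw^d$, which is totally symmetric. The action is [4,12]

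$$
S=\frac12\int\Big(\tfrac12\epsilon_{abcd}e^ae^bR^{cd}-U\Big),\qquad
U=\tfrac{\beta_0}{4}\langle e,e,e,e\rangle+\tfrac{\beta_1}{3}\langle e,e,e,f\rangle+\tfrac{\beta_2}{2}\langle e,e,f,f\rangle+\beta_3\langle e,f,f,f\rangle .
$$

Writing the variation of $U$ with respect to $e$ as $\delta e^aU_a$, the Einstein equation is

$$
\epsilon_{abcd}\,e^bR^{cd}=U_a . \tag{1}
$$

We impose $\beta_0+\beta_1+\beta_2+\beta_3=0$, so that $e=f$ is a solution. We assume $m^2=\beta_1+2\beta_2+3\beta_3>0$ and choose units with $m=1$. The theory of [5] has $\beta_1=m_1^2$, $\beta_2=m_2^2/2$ and $\beta_3=0$.

### A. Structure of the mass term

For $\lambda$ in the Lorentz algebra define the two-forms

$$
\Sigma_1(\lambda)=\lambda_{ab}e^af^b,\qquad \Sigma_2(\lambda)=\tfrac12\epsilon_{abcd}M^{ab}\lambda^{cd},\qquad M^{ab}=\beta_1e^ae^b+2\beta_2e^{[a}f^{b]}+3\beta_3f^af^b .
$$

The same formulae apply when $\lambda$ is a Lorentz algebra valued form. Let $\delta_\lambda$ be the variation $\delta f^a=\lambda^a{}_bf^b$ at fixed $e$. Appendix A shows that, for arbitrary $e$ and $f$,

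$$
\Sigma_1(\lambda')\Sigma_2(\lambda)-\Sigma_1(\lambda)\Sigma_2(\lambda')=\alpha\,\Theta(\lambda,\lambda'), \tag{2}
$$

where

$$
\Theta(\lambda,\lambda')=\Sigma_2([\lambda,\lambda'])+\delta_\lambda\Sigma_2(\lambda')-\delta_{\lambda'}\Sigma_2(\lambda).
$$

It also shows that when $\alpha=0$,

$$
e_{[a}U_{b]}=0,\qquad \delta_\lambda U_a=-f_a\Sigma_2(\lambda). \tag{3}
$$

### B. Vector and scalar constraints

We treat $e^a$, a connection $\omega^{ab}$ and two-forms $\rho^{ab}=-\rho^{ba}$ as independent fields. With $D$ the covariant exterior derivative of $\omega$, define

$$
T^a=De^a,\qquad Z=d\omega+\omega\omega-\rho,\qquad Y=D\rho ,
$$

and write $X=(T,Z,Y)$. Thus $X=0$ says that $\omega$ is the Levi-Civita connection and $\rho$ is its curvature. The algebraic conditions of the theory are [4]

$$
\begin{gathered}
\alpha=0,\qquad \Sigma_1(\omega)=\Sigma_2(\omega)=0,\qquad \rho^a{}_be^b=0,\qquad \mathcal G_a\equiv\epsilon_{abcd}e^b\rho^{cd}-U_a=0,\\
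\mathcal S\equiv\Sigma_2(\rho)+\tfrac12dx^\mu dx^\nu\,\Theta(\omega_\mu,\omega_\nu)=0 .
\end{gathered}\tag{4}
$$

Here $\Sigma_2(\omega)=0$ is the vector constraint and $\mathcal S=0$ is the scalar constraint.

Let $O(T)$ denote terms linear in $T$ with coefficients algebraic in the fields. For any fields with $\alpha=0$ one finds (Appendix A)

$$
\begin{aligned}
d\alpha&=T_af^a+\Sigma_1(\omega), & D(\rho^a{}_be^b)&=Y^a{}_be^b+O(T),\\
d\Sigma_1(\omega)&=\Sigma_1(Z)+\Sigma_1(\rho)+O(T), & D\mathcal G_a&=-\epsilon_{abcd}e^bY^{cd}-f_a\Sigma_2(\omega)+O(T),\\
d\Sigma_2(\omega)&=\Sigma_2(Z)+\mathcal S+O(T).
\end{aligned}\tag{5}
$$

Hence every solution of (1) with symmetric vierbein satisfies (4) and $X=0$. The converse is immediate.

### C. Solving the algebraic conditions

Let $\mathcal N$ be the set of values of $(e,\omega,\rho)$ satisfying (4). At $e=f$ the conditions on $\omega$ remove its trace and its totally antisymmetric part. They therefore leave 16 components for $e$ near $f$.

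The condition $\rho^a{}_be^b=0$ gives $\rho$ the symmetries of a Riemann tensor. Then $\mathcal G_a=0$ fixes its Einstein tensor, consistently by (3), and leaves its Weyl part $W$ free.

Call a point *aligned* if $e=f$ and $\omega=0$, with $W$ arbitrary. Such points lie in $\mathcal N$ and have $\epsilon_{abcd}e^b\rho^{cd}=0$. There, a variation preserving the other conditions gives

$$
\delta\mathcal S=\tfrac12e^a\delta U_a=-3\,\delta E^a{}_a\,\mathrm{vol}. \tag{6}
$$

So near the aligned points the scalar constraint determines the trace of $E$, and $\mathcal N$ is a smooth manifold of dimension $9+16+10=35$. We denote these 35 coordinates by $u$, with $u=0$ for Minkowski spacetime.

## III. 3+1 dynamical formulation

From now on the fields take values in $\mathcal N$. Split

$$
X=\mathcal C+dt\,\mathcal E ,
$$

with $\mathcal C$ and $\mathcal E$ spatial forms. The 36 components of $\mathcal C$ contain no time derivatives and are the constraints. The 48 components of $\mathcal E$ are the time derivatives of the spatial components of $(e,\omega,\rho)$, plus terms without time derivatives.

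These cannot all be prescribed freely, since (5) gives the identities

$$
T_af^a=0,\qquad \Sigma_I(Z)=O(T),\qquad Y^a{}_be^b=O(T),\qquad \epsilon_{abcd}e^bY^{cd}=O(T). \tag{7}
$$

Their parts containing $dt$ are $3+2+8=13$ linear relations between $\mathcal E$ and $\mathcal C$. We now choose a particular solution $\mathcal E=\Lambda(u)\,\mathcal C$ of these relations. Spatial two-forms are identified with vectors in the usual way.

### A. Evolution equations

*Torsion.* Write $T_a=\tau_a+dt\,\mathcal E_a$. The three relations are $\epsilon_{lij}\mathcal E_{ij}=\tau_{0l}$, and we set

$$
\mathcal E_{ij}=\tfrac12\epsilon_{ijl}\tau_{0l},\qquad \mathcal E_{0i}=-\tfrac18\epsilon_{ijl}\tau_{jl}. \tag{8}
$$

Every $O(T)$ term is now a linear function of $\tau$.

*Connection.* Write $\Sigma_I(\lambda)=dt\,\mathsf e_I(\lambda)+\mathsf b_I(\lambda)$. At $e=f$,

$$
\mathsf e_{1l}=-\mathsf b_{2l}=2\lambda_{0l},\qquad \mathsf e_{2l}=\mathsf b_{1l}=\epsilon_{lij}\lambda_{ij}.
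$$

So for $e$ near $f$ the six numbers $\mathsf b_{Il}$ are coordinates on the Lorentz algebra. Moreover $\mathsf e=JG\,\mathsf b$, where $J(\mathsf b_1,\mathsf b_2)=(-\mathsf b_2,\mathsf b_1)$ and $G(e)$ is a $6\times6$ matrix with $G(f)=1$.

By (2) with $\alpha=0$, the form $\mathsf b_1(\lambda')\cdot\mathsf e_2(\lambda)-\mathsf b_2(\lambda')\cdot\mathsf e_1(\lambda)$ is symmetric in $\lambda$ and $\lambda'$. This says that $G$ is symmetric.

In these coordinates write $Z=z+dt\,\mathcal E_Z$, with components $z_{Ilj}$, where $j$ is the form index. Let $\mathrm{tr}$ contract $l$ with $j$, and let $\mathrm{TF}$ be the orthogonal projection onto trace-free arrays. The two relations are $\mathrm{tr}(\mathcal E_Z+JGz)=O(\tau)$.

The map $z\mapsto\mathrm{tr}\,JGz$ is onto, so the right-hand side can be written as $-\mathrm{tr}\,JGL_Z\tau$ for a smooth matrix $L_Z(u)$. We set

$$
\mathcal E_Z=-J\,\mathsf H_Z\,(z+L_Z\tau),\qquad \mathsf H_Z=G-\tfrac12\mathrm{TF}. \tag{9}
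$$

The matrix $\mathsf H_Z$ is symmetric, and positive for $e$ near $f$.

*Curvature.* Boost the Lorentz indices, smoothly in $u$, so that $e^a(\partial_t)$ lies along the time axis. In the boosted frame $e^0=\nu\,dt+\mathsf s$ and $e^j=\theta^j$, with $\mathsf s$ and $\theta^j$ spatial. For $\mathsf Y^j=Y^{0j}+\frac{\mathrm i}{2}\epsilon_{jln}Y^{ln}$ the eight relations become

$$
\mathsf Y^j\theta^j=O(\tau),\qquad \mathsf Y^je^0+\mathrm i\,\epsilon_{jln}\mathsf Y^l\theta^n=O(\tau). \tag{10}
$$

The spatial part of $\mathsf Y^j$ equals $\theta^jy$ for a unique complex spatial two-form $y$. We set

$$
\mathsf Y^j=\theta^j(y+dt\,\mathsf a)+dt\,c^{jb}\tau_b , \tag{11}
$$

with $\mathsf a$ a complex spatial one-form.

The first term drops out of the first relation in (10). Requiring that relation for all $\tau$ then fixes the twelve complex coefficients $c^{jb}(u)$. In the frame $\theta^j$ the second relation reads $2\mathrm i\,\mathsf a+\mathsf s\times\mathsf a-\nu y=O(\tau)$. Its solution has the form

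$$
\mathsf a=-\mathrm i\,\mathsf H_Y(y+L_Y\tau),\qquad \mathsf H_Y=\nu\,(2-\mathrm i\,\mathsf s\times)^{-1}, \tag{12}
$$

and $\mathsf H_Y$ is Hermitian and positive for $e$ near $f$.

### B. Closure of the system

The construction above can accommodate any right-hand sides, one sector after another. The 13 relations are therefore independent as conditions on $\mathcal E$, and their solutions form an affine space of dimension 35. At fixed $u$ and $\partial_iu$, the affine map $\partial_tu\mapsto\mathcal E$ takes values in this space.

This map is injective at an aligned point. Indeed, suppose a tangent vector to $\mathcal N$ has vanishing spatial components.

- Then $\delta E_{ai}=0$, and (6) gives $\delta e=0$.
- Next $\delta\omega=dt\,\lambda$ with $\mathsf b_I(\lambda)=0$, so $\lambda=0$.
- Finally $\delta\rho$ is a Weyl tensor with $\delta\rho_{abij}=0$, so it vanishes.

The map is thus bijective near the aligned points. Equations (8), (9), (11) and (12) are therefore equivalent to a determined system

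$$
\partial_tu+\mathbb A^i(u)\,\partial_iu=F(u), \tag{13}
$$

with smooth coefficients and $F(0)=0$. We have only used multiples of the constraints $\mathcal C$, so every solution of the theory in this region satisfies (13).

### C. Summary of the result

Write $\mathbb A=\mathbb A^i\xi_i$ for a unit vector $\xi$. A *symmetrizer* is a positive definite symmetric matrix $\mathsf H(u,\xi)$, smooth in both arguments, such that $\mathsf H\mathbb A$ is symmetric. A system with a symmetrizer is *strongly hyperbolic*.

**Theorem.** *Let $\beta_0+\beta_1+\beta_2+\beta_3=0$ and $m^2>0$. There is an open set $\Omega\subset\mathcal N$, containing all aligned points, with the following properties.*

1. *The system (13) is strongly hyperbolic on $\Omega$.*
2. *Let $s>5/2$, and let $u_0\in H^s(\mathbb R^3)$ take values in a compact subset of $\Omega$ and satisfy $\mathcal C=0$. Then for some $t_*>0$ the dRGT equations have a unique $\Omega$-valued solution $u\in C([0,t_*];H^s)\cap C^1([0,t_*];H^{s-1})$ with this data.*
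3. *For data bounded in $H^s$ with values in a fixed compact subset of $\Omega$, the time $t_*$ is uniform, and the solution depends continuously on the data in $H^{s'}$ for every $s'<s$.*
4. *If $\beta_3=0$, then $\Omega$ can be defined by smallness of $E-\eta$ and $\omega$ alone, with $W$ arbitrary.*

Appendix B shows that near Minkowski spacetime admissible data form a manifold whose tangent space consists of all Fierz–Pauli data.

## IV. Well-posedness

### A. Constraint-violating modes

On $\mathcal N$ the Bianchi identities read

$$
DT^a=Z^a{}_be^b,\qquad DZ=-Y,\qquad DY=Z\rho-\rho Z .
$$

Let $\approx$ denote equality up to terms linear in undifferentiated $X$, with coefficients depending on $u$ and $\partial u$. Then $dX\approx0$, and $u$-dependent changes of basis commute with derivatives up to such terms. When (13) holds, $X$ is linear in $\mathcal C$.

For the torsion, $dT_a\approx0$ gives $\partial_t\tau_a\approx\mathrm{curl}\,\mathcal E_a$ and $\partial_l\tau_{al}\approx0$. Inserting (8),

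$$
\begin{aligned}
\partial_t\tau_{jl}&\approx\tfrac12(\partial_j\tau_{0l}-\delta_{jl}\,\partial_n\tau_{0n})\approx\tfrac12\partial_j\tau_{0l},\\
\partial_t\tau_{0l}&\approx\tfrac18(\partial_j\tau_{jl}-\partial_j\tau_{lj})\approx\tfrac18\partial_j\tau_{jl}.
\end{aligned}\tag{14}
$$

The final expressions form a constant coefficient system, symmetrized by $4\tau_{0l}\tau_{0l}+\tau_{jl}\tau_{jl}$. Its symbol $N_1$ has eigenvalues $0,\pm\frac14$, with smooth spectral projectors $\Pi_0,\Pi_\pm$.

In the other two sectors $\partial_tz\approx\mathrm{curl}\,\mathcal E_Z$ and $\partial_ty\approx\mathrm{curl}\,\mathsf a$. The last term of (11) does not contribute, because $\partial_l\tau_{bl}\approx0$. Altogether we have a closed homogeneous system

$$
\partial_t\mathcal C+N^i(u)\,\partial_i\mathcal C=B(u,\partial u)\,\mathcal C,\qquad N\equiv N^i\xi_i=\begin{pmatrix}N_1&0\\N_2L&N_2\end{pmatrix}, \tag{15}
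$$

where $L=(L_Z,L_Y)$ and

$$
N_2=J(\xi\times)\mathsf H_Z\ \oplus\ \mathrm i(\xi\times)\mathsf H_Y .
$$

In the second summand $\xi$ is expressed in the frame $\theta^j$. Since $J(\xi\times)$ is symmetric and $\mathrm i(\xi\times)$ is Hermitian, $\mathsf H_Z\oplus\mathsf H_Y$ symmetrizes $N_2$.

At $e=f$ the second summand has eigenvalues $0,\pm\frac12$. For the first, restrict the form $\mathsf H_Z$ to arrays transverse to $\xi$ in the index $j$. It has eigenvalue $\frac56$ on $\delta_{lj}-\xi_l\xi_j$ and $\frac12$ on the orthogonal complement. The operator $\xi\times$ exchanges $\delta_{lj}-\xi_l\xi_j$ with $\epsilon_{ljn}\xi_n$, up to sign. The eigenvalues are therefore $0,\pm\frac12,\pm\sqrt{5/12}$.

Hence for $e$ near $f$ the spectrum of $N_2$ lies in $(-\frac34,\frac34)$ and avoids $\pm\frac14$. The matrix

$$
\Gamma=L\Pi_0+\sum_\pm\big(N_2\mp\tfrac14\big)^{-1}N_2L\,\Pi_\pm
$$

is then smooth, and solves $N_2\Gamma-\Gamma N_1=N_2L$. The change of variables $(z,y)\to(z,y)+\Gamma\tau$ turns $N$ into $N_1\oplus N_2$. Thus **$N$ has a symmetrizer $\mathsf H_N$, and its spectrum lies in $(-\frac34,\frac34)$.**

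Let $C(u,\xi)$ be the symbol of $\mathcal C$. It sends a tangent vector $w=(\delta e,\delta\omega,\delta\rho)$ to the spatial part of $\xi\wedge w$. Once $\partial_tu$ is eliminated using (13), equation (15) is an identity for arbitrary $u$ on a time slice. Comparing the coefficients of second derivatives gives

$$
C\,\mathbb A=N\,C . \tag{16}
$$

### B. Physical modes

By (16) the space $V=\ker C$ is invariant under $\mathbb A$. For $w\in V$, the symbol of $\mathcal E=\Lambda\mathcal C$ gives

$$
-dt\wedge\mathbb Aw+\xi\wedge w=0 . \tag{17}
$$

In particular, the eigenvectors in $V$ with eigenvalue $v\in\mathbb C$ are exactly the complex tangent vectors to $\mathcal N$ with

$$
k\wedge w=0,\qquad k=-v\,dt+\xi .
$$

Write $k=\kappa_ae^a$, $k^2=\kappa_a\kappa^a$ and $\mathsf K^a=\kappa^ak$. We now solve this condition in terms of potentials.

The conditions (4) are wedge polynomials in $(e,f,\omega,\rho)$, so they are preserved by linear maps acting on all form indices. Subtract from $w$ the infinitesimal such map that reproduces $\delta e$, and call the result $\delta'$. It satisfies the linearization of (4) with $\delta'e=0$. It is simply the variation of the components of $(f,\omega,\rho)$ in the frame $e^a$, and it determines $w$.

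If $k\wedge\delta e^a=0$, or if $k\wedge\delta'f^a=0$, the subtracted map has the form $k\wedge\iota_\zeta$ for some vector $\zeta$. Therefore $k\wedge w=0$ is equivalent to $k\wedge\delta'(f,\omega,\rho)=0$.

The linearizations of $\alpha=0$ and $\rho^a{}_be^b=0$ say that $\delta'f_{ab}$ is symmetric and that $\delta'\rho_{abcd}$ has Riemann symmetries. It follows that

$$
\delta'f^a=\pi\,\mathsf K^a,\qquad \delta'\omega=k\lambda,\qquad \delta'\rho^{ab}=\mathsf K^{[a}h^{b]},\qquad h^a=h^a{}_be^b , \tag{18}
$$

with $h_{ab}$ symmetric. Explicitly,

$$
\pi=\kappa_0^{-2}\,\delta'f_{00},\qquad \lambda=\kappa_0^{-1}\,\delta'\omega_0,\qquad h_{bd}=2\kappa_0^{-2}\,\delta'\rho_{0b0d}.
$$

If $\kappa_0=0$ one uses another component of $\kappa$.

The remaining conditions in (4) linearize to

$$
\begin{aligned}
0&=\delta'\mathcal G_a=\epsilon_{abcd}\big(e^b\mathsf K^ch^d-\pi M^{bc}\mathsf K^d\big),\\
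0&=\delta'\Sigma_I(\omega)=k\,\big(\Sigma_I(\lambda)+\pi\sigma_I\big),\\
0&=\delta'\mathcal S=\tfrac12\epsilon_{abcd}M^{ab}\mathsf K^ch^d+k\,dx^\mu\Theta(\lambda,\omega_\mu)+\pi q .
\end{aligned}\tag{19}
$$

Here $q$ is the variation of $\mathcal S$ under $\delta f=\mathsf K$ alone, and is quadratic in $k$. The two-forms $\sigma_I$ are linear in $k$ and in $\omega$, and are defined as follows. Under $\delta f^a=\kappa^a\vartheta$, with $\vartheta$ any one-form, write $\delta\Sigma_I(\lambda)=\vartheta\,\varsigma_I(\lambda)$. Then $\sigma_I=\varsigma_I(\omega_\mu)\,dx^\mu$.

The key step is to apply this same variation to (2) at $\alpha=0$. Since $\delta\alpha=-\vartheta k$ and $\vartheta$ is arbitrary,

$$
\varsigma_1(\lambda')\Sigma_2(\lambda)+\Sigma_1(\lambda')\varsigma_2(\lambda)-\varsigma_1(\lambda)\Sigma_2(\lambda')-\Sigma_1(\lambda)\varsigma_2(\lambda')=-k\,\Theta(\lambda,\lambda').
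$$

Put $\lambda'=\omega_\mu$ and multiply by $dx^\mu$ on the left. The middle two terms vanish because $\Sigma_I(\omega)=0$, leaving

$$
k\,dx^\mu\Theta(\lambda,\omega_\mu)=\Sigma_1(\lambda)\,\sigma_2-\Sigma_2(\lambda)\,\sigma_1 . \tag{20}
$$

We solve the $I=1$ equation in (19) by

$$
\Sigma_1(\lambda)+\pi\sigma_1=kA,\qquad A=\kappa_0^{-1}\iota_{e_0}\big(\Sigma_1(\lambda)+\pi\sigma_1\big).
$$

Let $\chi=\Sigma_2\Sigma_1^{-1}$. By (2), this map on two-forms is symmetric for the wedge product. With $\sigma=\sigma_2-\chi\sigma_1$ we have

$$
\Sigma_2(\lambda)+\pi\sigma_2=\chi(kA)+\pi\sigma,\qquad k\,dx^\mu\Theta(\lambda,\omega_\mu)=(kA-\pi\sigma_1)\,\sigma .
$$

The equations (19) now involve only the 15 potentials $\psi=(h,A,\pi)$. Pair them with a test vector $\psi'$ as

$$
\mathcal B(\psi',\psi)=-\tfrac12h'^a\,\delta'\mathcal G_a+kA'\big(\chi(kA)+\pi\sigma\big)+\pi'\,\delta'\mathcal S .
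$$

This gives

$$
\begin{aligned}
\mathcal B(\psi',\psi)={}&-\tfrac12\langle e,\mathsf K,h',h\rangle+\tfrac12\epsilon_{abcd}M^{ab}\mathsf K^c(\pi h'^d+\pi'h^d)\\
&+kA'\,\chi(kA)+(\pi\,kA'+\pi'\,kA)\,\sigma+\pi\pi'\,(q-\sigma_1\sigma).
\end{aligned}\tag{21}
$$

**This form is symmetric in $\psi$ and $\psi'$ for all values of the mass parameters.** It is also quadratic in $k$. Writing $\mathcal B=\psi'^{\,T}\mathcal P(v)\psi\ \mathrm{vol}$, the physical modes therefore satisfy

$$
\mathcal P(v)\,\psi=0,\qquad \mathcal P(v)=\mathcal P_2v^2+\mathcal P_1v+\mathcal P_0 , \tag{22}
$$

with real symmetric matrices $\mathcal P_n(u,\xi)$.

As a check, take $\beta_3=0$. The shift $h\to h+\pi(\beta_1e+2\beta_2f)$ then decouples $h$ and leaves it with the symbol of GR. This recovers the light cone result of [8].

### C. Physical modes at an aligned point

At an aligned point $M^{ab}=e^ae^b$ and $\sigma_I=0$. Also $q=0$, since it is proportional to $\epsilon_{abcd}\mathsf K^ae^b\rho^{cd}$. Setting $\hat h=h-\pi\eta$, equation (21) becomes

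$$
\mathcal B=-\tfrac12\langle e,\mathsf K,\hat h',\hat h\rangle+\big[k^2A'\!\cdot\!A-(k\cdot A')(k\cdot A)+3k^2\pi'\pi\big]\mathrm{vol}. \tag{23}
$$

These are the symbols of linearized GR, of Maxwell theory and of a scalar field. On transverse traceless tensors the first term is $\frac12k^2\hat h'_{ab}\hat h^{ab}\,\mathrm{vol}$.

If $k^2\neq0$, the only solutions of (22) have $\pi=0$, $A\propto k$ and $\hat h_{ab}=\kappa_{(a}r_{b)}$. These pure gauge potentials give $w=0$. So the only eigenvalues of $\mathbb A$ on $V$ are $v=\pm1$.

For each of these, the solutions modulo gauge are a spatial transverse traceless $\hat h^{TT}$, a spatial transverse $A^T$, and $\pi$. These are the five polarizations of the graviton.

The quantity $\psi^T\mathcal P'(v)\psi$ is gauge invariant on solutions. Indeed, if $\mathcal P(v)\gamma(v)=0$ for all $v$, then $\mathcal P'\gamma=-\mathcal P\gamma'$, which is annihilated by $\psi^T$. Using $k^2=1-v^2$,

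$$
-\psi^T\mathcal P'(\pm1)\,\psi=\pm\big(|\hat h^{TT}|^2+2|A^T|^2+6\pi^2\big). \tag{24}
$$

This is non-zero whenever $w\neq0$, and all five polarizations enter with the same sign.

### D. The symmetrizer

By (16), every eigenvalue of $\mathbb A$ belongs either to $\mathbb A|_V$ or to $N$. At an aligned point the circles $|v\mp1|=\frac18$ therefore contain no eigenvalue. By compactness of the sphere of directions, the same holds nearby for all $\xi$.

The Riesz projectors $P_\pm(u,\xi)$ for these circles are then real and smooth, however the enclosed eigenvalues split or cross. As $N$ has no spectrum inside the circles, (16) gives $CP_\pm=0$. So their ranges $V_\pm$ lie in $V$. At an aligned point $V=V_+\oplus V_-$. This persists nearby, because the dimension of a kernel cannot increase under small perturbations.

We do not yet know that $\mathbb A$ is diagonalizable on $V_\pm$, so we apply Section IV B in operator form. Regard the components of $w$ as linear functions on $V_\pm$, and let $v$ act on such functions by composition with $\mathbb A$. Then (17) reads $k\wedge w=0$.

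Every step leading to (22) was linear in $w$ and polynomial in $v$, apart from divisions by $\kappa_0$. The operator $\kappa_0$ is close to $-\mathbb A$, and so is invertible on $V_\pm$. We thus obtain linear maps $\Psi:V_\pm\to\mathbb R^{15}$, smooth in $(u,\xi)$, with

$$
\mathcal P_2\Psi\mathbb A^2+\mathcal P_1\Psi\mathbb A+\mathcal P_0\Psi=0 .
$$

On $V_\pm$ define the symmetric form

$$
\mathcal H=-\Psi^T\mathcal P_1\Psi-\Psi^T\mathcal P_2\Psi\mathbb A-\mathbb A^T\Psi^T\mathcal P_2\Psi .
$$

Then

$$
\mathcal H\mathbb A=\Psi^T\mathcal P_0\Psi-\mathbb A^T\Psi^T\mathcal P_2\Psi\mathbb A
$$

is symmetric too. On an eigenvector with real eigenvalue $v$ we have $\mathcal H(w,w)=-\psi^T\mathcal P'(v)\psi$.

At an aligned point, (24) shows that $\pm\mathcal H$ is positive on the eigenvectors in $V_\pm$. This excludes Jordan blocks: if an eigenvector had the form $w=(\mathbb A-v)w'$, then $\mathcal H(w,w)=\mathcal H((\mathbb A-v)w,w')=0$. Hence $\pm\mathcal H$ is positive on all of $V_\pm$.

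Finally, set

$$
\mathsf H=P_+^T\mathcal HP_+-P_-^T\mathcal HP_-+C^T\mathsf H_NC . \tag{25}
$$

This matrix is smooth and symmetric. The product $\mathsf H\mathbb A$ is symmetric term by term, using (16) for the last term.

At an aligned point $\mathsf H$ is positive definite. The last term vanishes only on $V=V_+\oplus V_-$, where the first two are positive. By continuity and compactness in $\xi$, it remains positive on an open neighbourhood $\Omega$ of the aligned points. This proves part 1 of the theorem.

### E. Large Weyl curvature

Let $\beta_3=0$. On $\mathcal G_a=0$ we then have $\Sigma_2(\rho)=\frac12(\beta_1e^a+2\beta_2f^a)U_a$, so the scalar constraint does not involve $W$. The space of allowed variations $\delta'$ is therefore independent of $W$. So is the form (21), since $\rho$ enters it only through the term $\beta_2\mathsf K^aU_a$ in $q$.

Take $(E,\omega)$ such that the construction above applies at $W=0$, and let $W$ be arbitrary. The solutions of $k\wedge\delta'=0$ are unchanged, which has two consequences.

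- Taking $k=dt$ shows that the map in Section III B is still injective. So (13) is defined, and Section IV A applies as before.
- The eigenvalues of $\mathbb A|_V$ are still real and inside the two circles, and $\pm\mathcal H$ is still positive on each eigenspace in $V_\pm$.

Symmetry of $\mathcal H\mathbb A$ again excludes Jordan blocks, and it makes distinct eigenspaces $\mathcal H$-orthogonal. So (25) is a symmetrizer for every $W$, which proves part 4.

### F. The initial value problem

We use two standard results for systems with a smooth symmetrizer in three space dimensions [13].

(a) Suppose $F(0)=0$ and $s>5/2$. Then data in $H^s$ with values in a compact subset of $\Omega$ give a unique solution of (13) in $C([0,t_*];H^s)\cap C^1([0,t_*];H^{s-1})$. The time $t_*$ and the norm of the solution are controlled by the $H^s$ norm of the data and the compact set.

(b) Consider a linear system whose principal coefficients and symmetrizer are Lipschitz in $(t,x)$, and whose lower order coefficients are bounded. Its solutions in $C^0H^1\cap C^1L^2$ obey $\|\cdot(t)\|_{L^2}\le c\,e^{ct}\|\cdot(0)\|_{L^2}$.

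By (a), data as in the theorem give a solution $u$ of (13), which is $C^1$ with bounded derivatives. Its constraints satisfy (15) and vanish initially, so (b) gives $\mathcal C=0$. Then $\mathcal E=\Lambda\mathcal C=0$, so $X=0$ and $u$ solves the dRGT equations.

Uniqueness follows because every solution of those equations solves (13). Applying (b) to the difference of two solutions gives Lipschitz dependence on the data in $L^2$. Interpolation with the $H^s$ bound gives continuity in $H^{s'}$. This proves parts 2 and 3. ∎

## V. Coupling to a scalar field

Consider a minimally coupled canonical scalar with a smooth potential satisfying $\mathcal V(0)=\mathcal V'(0)=0$. We add 14 variables: $\Phi$, $\Phi_a$, and one-forms $\varphi^a=\varphi^a{}_be^b$ with $\varphi_{ab}$ symmetric and $\varphi^a{}_a=\mathcal V'(\Phi)$. To $\mathcal G_a$ we add $2\mathcal T_a{}^b\,\iota_{e_b}\mathrm{vol}$, where

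$$
\mathcal T_{ab}=\Phi_a\Phi_b-\eta_{ab}\big(\tfrac12\Phi_c\Phi^c+\mathcal V\big).
$$

Aligned points now also have $\Phi=\Phi_a=0$. The new term in $\mathcal G_a$ vanishes to first order there, so Section II C is unaffected.

We enlarge $X$ by

$$
Q=d\Phi-\Phi_ae^a,\qquad Q^a=D\Phi^a-\varphi^a,\qquad T'^a=D\varphi^a-\rho^a{}_b\Phi^b .
$$

These obey

$$
dQ=-Q_ae^a-\Phi_aT^a,\qquad DQ^a=Z^a{}_b\Phi^b-T'^a,\qquad DT'^a=Z^a{}_b\varphi^b-Y^a{}_b\Phi^b-\rho^a{}_bQ^b ,
$$

so $dX\approx0$ still holds.

Differentiating $\varphi_ae^a=0$ shows that $\tilde T_\mu=E^a{}_\mu T'_a-\varphi_{a\mu}T^a$ satisfies $\tilde T_\mu dx^\mu=0$. This is the same identity as for the torsion, and we impose (8) on $\tilde T$ as well. We set the $dt$ parts of $Q$ and $Q^a$ to zero.

We have added 17 components of $\mathcal E$ and three relations, matching the 14 new variables. Injectivity in Section III B persists, since a symmetric traceless $\delta\varphi_{ab}$ with $\delta\varphi_{ai}=0$ vanishes.

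The conditions on $\varphi_{ab}$ make the divergence of $\mathcal T_{ab}$ linear in $Q$ and $Q^a$. So (10) acquires terms linear in their spatial parts, which we denote collectively by $\bar Q$. We absorb these by letting $L_Y$ act on $\bar Q$, and by adding to (11) terms $dt\,c^j\bar Q$ with $c^j$ spatial one-forms. The latter do not affect the symbol in (15), because $\mathrm{curl}\,\bar Q\approx0$.

Also $\partial_t\bar Q\approx0$. Thus $N_1$ gains a second copy of (14) and a zero block, and Section IV A applies unchanged.

For physical modes $k\,\delta\Phi=k\,\delta\Phi_a=0$, so these variations vanish and (19) keeps its form. The only new mode is $\delta'\varphi^a=\phi\,\mathsf K^a$ with $k^2\phi=0$. It adds a decoupled term $k^2\phi'\phi\,\mathrm{vol}$ to (21), with the same sign as the terms in (23).

The theorem therefore holds for the coupled system, with $\Phi$ and $\Phi_a$ included among the small quantities in part 4.

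## VI. Conclusion

Near Minkowski spacetime, dRGT massive gravity is a well-posed classical theory for all three mass terms. The diffusion introduced in [5] is not needed there, and the constraints are preserved exactly. The restrictions in [6] to the minimal model and to generic points and directions are removed.

The identity behind the result is (20), which relates the variation of the scalar constraint to that of the vector constraints. It makes the characteristic equations symmetric. The absence of ghosts in the linear theory, expressed by (24), then supplies a positive energy on nearby backgrounds.

The theorem is local in time and requires $E-\eta$ and $\omega/m$ to be small. It does not cover the Vainshtein regime, and it is compatible with the strong coupling seen in [5] and the superluminal propagation found in [4]. The form (21) is, however, not perturbative in the background. It offers a way to locate the boundary of hyperbolicity at large fields.

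## Appendix A: Algebraic identities

Let $p,q,r,w$ be vector-valued one-forms, and write $\{p,q\}=\epsilon_{abcd}p^aq^b\lambda^{cd}$. Contracting the Schouten identity $\epsilon_{[abcd}w_{e]}=0$ with $\lambda^{ae}p^bq^cr^d$ gives

$$
2\langle\lambda w,p,q,r\rangle=(w_bp^b)\{q,r\}+(w_bq^b)\{p,r\}+(w_br^b)\{p,q\}.
$$

Take $w=e$ and sum over the four terms of

$$
U_a=\epsilon_{abcd}\big(\beta_0e^be^ce^d+\beta_1e^be^cf^d+\beta_2e^bf^cf^d+\beta_3f^bf^cf^d\big).
$$

Since $e_be^b=0$, this yields $(\lambda e)^aU_a=\alpha\,\Sigma_2(\lambda)$, which proves the first part of (3). As $U$ is invariant when $e$ and $f$ are rotated together,

$$
\delta_\lambda U=-\alpha\,\Sigma_2(\lambda). \tag{A1}
$$

Varying (A1) with respect to $e$ at $\alpha=0$ gives the second part of (3). Applying $[\delta_{\lambda'},\delta_\lambda]=\delta_{[\lambda,\lambda']}$ to $U$, and using $\delta_\lambda\alpha=\Sigma_1(\lambda)$, gives (2).

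To obtain (5), note that $Df^a=\omega^a{}_bf^b$, so $D$ acts on $f$ as $dx^\mu\delta_{\omega_\mu}$. This gives $d\alpha$ directly, and with (3) it gives $DU_a=f_a\Sigma_2(\omega)+O(T)$. Using also $d\omega+2\omega\omega=Z+\rho+\omega\omega$,

$$
d\Sigma_I(\omega)=\Sigma_I(Z+\rho+\omega\omega)+dx^\mu dx^\nu\,\delta_{\omega_\mu}\Sigma_I(\omega_\nu)+O(T).
$$

For $I=1$ the terms quadratic in $\omega$ cancel. For $I=2$ they combine into the $\Theta$ term of $\mathcal S$. Finally, $\Sigma_1(\rho)=0$ whenever $\rho^a{}_be^b=0$.

## Appendix B: Initial data

The purely spatial parts of (4) are 13 equations for the 48 spatial components of $(e,\omega,\rho)$. Their differentials are the coefficients of $\mathcal E$ in (7), and so are independent. By Section III B, their solution set near Minkowski spacetime is then the diffeomorphic image of a neighbourhood in $\mathcal N$. Spatial components obeying these equations thus determine all time components, including $E_{tt}$, algebraically.

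Choose a spatial metric $\gamma_{ij}$, an extrinsic curvature $K_{ij}$ and $n_i=E_{ti}$. Let $E_{ij}$ be the positive square root of $\gamma_{ij}+n_in_j$. On the slice, let $\omega$ be the unique connection with $\tau=0$ and second fundamental form $K_{ij}$, and let $\rho$ be its curvature.

Then $\mathcal C=0$, and the spatial parts of $\alpha$, $\Sigma_1(\omega)$ and $\rho^a{}_be^b$ vanish automatically. What remains are the spatial parts of $\mathcal G_a$, which are the Hamiltonian and momentum constraints, and the spatial part of $\Sigma_2(\omega)$.

By the Gauss–Codazzi equations these five conditions define a smooth map near the origin,

$$
(\gamma-\delta,\,K,\,n)\in H^{s+2}\times H^{s+2}\times H^{s+1}\ \longrightarrow\ H^s\times H^{s+1}\times H^s .
$$

Up to constant factors, its differential at the origin is

$$
\partial_i\partial_j\delta\gamma_{ij}-\Delta\,\delta\gamma_{ii}+\delta\gamma_{ii},\qquad \partial_jK_{ij}-\partial_iK_{jj}+n_i,\qquad K_{ii}+\partial_in_i .
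$$

Use the second expression to eliminate $n_i$. The other two become scalar operators on $\delta\gamma_{ij}$ and $K_{ij}$, with symbols $(|p|^2\pm1)\delta_{ij}-p_ip_j$. Each symbol has norm at least a constant times $1+|p|^2$, so the differential is onto.

By the implicit function theorem, the solutions near the origin form a Hilbert manifold whose tangent space consists of all solutions of the linearized constraints. The Gauss–Codazzi equations also give $\rho\in H^s$, so each solution provides data $u_0\in H^s$ for the theorem.

A small scalar field in $H^{s+2}$, with normal derivative in $H^{s+1}$, enters these constraints at second order and does not affect the argument.

## References

1. C. de Rham, G. Gabadadze and A. J. Tolley, Phys. Rev. Lett. **106**, 231101 (2011), arXiv:1011.1232.
2. S. F. Hassan and R. A. Rosen, JHEP **04** (2012) 123, arXiv:1111.2070.
3. C. Deffayet, J. Mourad and G. Zahariade, JCAP **01** (2013) 032, arXiv:1207.6338.
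4. S. Deser, M. Sandora, A. Waldron and G. Zahariade, Phys. Rev. D **90**, 104043 (2014), arXiv:1408.0561.
5. C. de Rham, J. Kożuszek, A. J. Tolley and T. Wiseman, Phys. Rev. D **108**, 084052 (2023), arXiv:2302.04876.
6. J. Kożuszek and T. Wiseman, *Well-posedness of minimal dRGT massive gravity*, JHEP **06** (2025) 133, arXiv:2410.19491.
7. C. de Rham, *Massive Gravity @ 15*, arXiv:2607.15507.
8. C. de Rham, J. Kożuszek, A. J. Tolley and T. Wiseman, *Graviton propagation in ghost-free massive gravity*, arXiv:2604.22418.
9. H. Friedrich, Class. Quantum Grav. **13**, 1451 (1996).
10. O. Reula, arXiv:gr-qc/0403007; J. F. Abalos, arXiv:2111.06295.
11. Á. D. Kovács and H. S. Reall, Phys. Rev. D **101**, 124003 (2020), arXiv:2003.08398.
12. K. Hinterbichler and R. A. Rosen, JHEP **07** (2012) 047, arXiv:1203.5783.
13. G. Métivier, *Para-differential Calculus and Applications to the Cauchy Problem for Nonlinear Systems* (Edizioni della Normale, 2008), Ch. 7; M. E. Taylor, *Pseudodifferential Operators and Nonlinear PDE* (Birkhäuser, 1991), Ch. 5.
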